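# Finitely presented Howson groups need not be strongly Howson

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finitely generated intersection property (f.g.i.p.), or Howson property, asks that two finitely generated subgroups always meet in a finitely generated subgroup. Its uniform version also asks that the rank of the intersection be bounded in terms of the two ranks. We show that these properties differ for finitely presented groups, which answers a question of Zhang and Zhao. Our main result is a criterion for the f.g.i.p. in extensions with nilpotent kernel and locally quasi-convex hyperbolic quotient. It produces an explicit example inside $\mathrm{GL}_3(\mathbb Z)$, and fundamental groups of closed aspherical manifolds in every dimension at least five. We also determine which graphs of $\mathbb Z^2$ groups have the f.g.i.p. The main tool is an asymptotic form of the finite coset interaction property of Delgado, Linton, Lopez de Gamiz Zearra, Roy and Weil.

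## Introduction

When any two finitely generated subgroups of a group $G$ have a finitely generated intersection, one says that $G$ has the *finitely generated intersection property* (f.g.i.p.), or is a *Howson group*. If, moreover, the rank of the intersection is bounded by a function of the ranks of the two subgroups, then $G$ has the *uniform f.g.i.p.*, or is *strongly Howson*.

The two properties have often been proved together. Howson's theorem for free groups [14] came with a bound, which was improved by Hanna Neumann [22] and made sharp by Friedman [12] and Mineyev [20]. Inequalities of Hanna Neumann type were later found for surface groups [1], and for limit groups and many graphs of free groups with cyclic edge groups [11]. Recently, Lazarovich and Munro [18] bounded the rank of the intersection of two torsion-free locally quasi-convex subgroups of a hyperbolic group.

The uniform property was singled out by Araújo, Silva and Sykiotis [2]. Zhang and Zhao [28] gave the first groups which have the f.g.i.p. but not the uniform f.g.i.p. Their groups are not finitely generated, and they asked for a finitely generated or finitely presented example. Wang and Zhang [26] have since obtained finitely generated examples. Our goal is to settle the finitely presented case.

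Our examples have an infinite, finitely generated normal subgroup of infinite index. Such subgroups are the classical source of *failures* of the f.g.i.p. This began with Moldavanskiĭ's example $F_2\times\mathbb Z$ [21] and continued with free-by-cyclic groups [8]; see [3, 19] for ascending HNN extensions. Most recently, Ye and Zhang [27] showed that $\mathrm{SL}_3(\mathbb Z)$ lacks the f.g.i.p., by reading an intersection in $\mathbb Z^2\rtimes \mathrm{SL}_2(\mathbb Z)$ as a point stabiliser of an affine action. We shall see that in rank two this failure is caused by parabolic matrices, and disappears without them.

Our approach comes from the work of Delgado, Linton, Lopez de Gamiz Zearra, Roy and Weil [9, 10]. They describe an intersection in a graph of groups by a pullback whose vertices are double cosets. They then prove finite generation by showing that only finitely many of these double cosets are branch points. We adapt this idea to a setting where every double coset can be a branch point, and obtain the following.

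- There is a finitely presented subgroup of $\mathrm{GL}_3(\mathbb Z)$ with the f.g.i.p. in which pairs of two-generator subgroups have intersections of unbounded rank.
- In every dimension $d\geqslant5$, some closed aspherical manifold has a fundamental group with the f.g.i.p. and without the uniform f.g.i.p.
- The profinite completion of a finitely presented residually finite group does not detect the f.g.i.p.
- We characterise both properties for finite graphs of groups with vertex and edge groups $\mathbb Z^2$. The f.g.i.p. in rank one is treated in [10, §6].

### Technical overview

Consider first $G=\mathbb Z^n\rtimes F_r$, the fundamental group of a rose with all vertex and edge groups equal to $\mathbb Z^n$. For subgroups $B,C\leqslant G$, the pullback of [9] is governed by an affine action of a subgroup of $F_r$ on the double cosets
$$(B\cap\mathbb Z^n)\backslash\,\mathbb Z^n/(C\cap\mathbb Z^n).$$
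The image of $B\cap C$ in $F_r$ is a point stabiliser for this action (Proposition 2.1).

The *$2$-finite coset interaction property* of [10, §5.1] ensures that all but finitely many vertices of a pullback have at most two outgoing edges. It fails here as soon as $r\geqslant2$. However, only those edges along which one can eventually return matter for finite generation. Returning in a direction $\xi$ forces a double coset to lie close to a subspace depending on $\xi$. If any three of these subspaces meet trivially, then only finitely many double cosets have three returning directions.

We encode the subspaces as the kernels of a family of seminorms indexed by the Gromov boundary, which we call a *gauge* (Definition 3.1). This leads to our general criterion. For a nilpotent group $N$ with lower central series $(\gamma_iN)$, write $V_i=(\gamma_iN/\gamma_{i+1}N)\otimes\mathbb R$.

**Theorem A** (Theorem 3.6). *Let $1\to N\to G\to\Gamma\to1$ be exact, with $N$ finitely generated nilpotent and $\Gamma$ locally quasi-convex hyperbolic. Suppose that each $V_i$ admits a gauge, and is completely reducible under every non-elementary finitely generated subgroup of $\Gamma$. Then $G$ has the f.g.i.p.*

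For Fuchsian monodromy, the criterion gives a characterisation.

**Theorem B** (Theorem 4.1). *Let $1\to N\to G\to\Gamma\to1$ be exact, with $N$ infinite, finitely generated and nilpotent, and with $\Gamma\leqslant\mathrm{SL}_2(\mathbb R)$ non-elementary and convex cocompact. Suppose that the action on $V_1$ extends to a continuous representation of $\mathrm{SL}_2(\mathbb R)$. Then $G$ has the f.g.i.p. if and only if $\Gamma$ fixes no non-zero vector in any $V_i$. It never has the uniform f.g.i.p.*

Here is a concrete answer to the question of Zhang and Zhao.

**Theorem C** (Theorem 4.3). *The group*
$$G=\langle a,b,x,y\mid [a,b]=x^2=1,\ xax=a,\ xbx=b^{-1},\ yay^{-1}=a^5b,\ yby^{-1}=a^9b^2\rangle$$
*has the f.g.i.p. The intersection $\langle a^mx,\,y\rangle\cap a^{-1}\langle y,\,xyx\rangle a$ is free, and its rank tends to infinity with $m$.*

Finally, in rank two we need no assumption on the monodromy. The key case of the classification in Theorem 5.1 is the following.

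**Theorem D** (Proposition 5.3). *For $r\geqslant2$, the group $\mathbb Z^2\rtimes_\rho F_r$ has the f.g.i.p. if and only if $\rho(g)$ has no eigenvalue of modulus one for any $g\neq1$.*

### Outline of the paper

Section 1 fixes notation and lists the standard results we use. Section 2 turns intersections into stabilisers and shows that the uniform f.g.i.p. fails in our extensions. Gauges are introduced in Section 3, where Theorem A is proved. Section 4 contains Theorems B and C, with the applications to manifolds and to profinite completions. Graphs of $\mathbb Z^2$ groups are the subject of Section 5.

## 1. Groups and boundaries

### 1.1. On groups

The *rank* of a group is the least size of a generating set, and $F_r$ is the free group of rank $r$. By Schreier's formula, a subgroup of finite index $k$ in $F_2$ has rank $k+1$.

Subgroups of a finitely generated nilpotent group $N$ are finitely generated. If $N$ is normal in $G$, then conjugation induces a linear action of $G/N$ on each of the finite-dimensional spaces $V_i=(\gamma_iN/\gamma_{i+1}N)\otimes\mathbb R$.

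An action on an abelian group, or on a vector space, is *affine* if it has the form $g\cdot v=\rho(g)v+\tau(g)$ with $\rho$ a linear action. We call $\rho$ the *linear part*. We then have
$$\tau(gh)=\tau(g)+\rho(g)\tau(h).\tag{1}$$

### 1.2. Properties related to intersections

**Fact 1.1.**

1. *The f.g.i.p. and the uniform f.g.i.p. pass to subgroups, and to quotients by finitely generated normal subgroups.*
2. *If a subgroup of finite index in $G$ has the f.g.i.p., then so does $G$.*
3. *If a copy of $F_2$ in $G$ centralises an element of infinite order, then $G$ contains $F_2\times\mathbb Z$ and lacks the f.g.i.p.*

*Proof.* For the quotients in (1), take preimages; this raises ranks by at most the rank of the kernel. For (2), intersect both subgroups with the subgroup of finite index. The first claim of (3) holds because $F_2$ has trivial centre, and the second is due to Moldavanskiĭ [21]. ∎

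### 1.3. On hyperbolic groups

A hyperbolic group $\Gamma$ always comes with a finite symmetric generating set, with word length $|g|$ and boundary $\partial\Gamma$. A subgroup is *elementary* if it is finite or virtually $\mathbb Z$. The group $\Gamma$ is *locally quasi-convex* if all its finitely generated subgroups are quasi-convex. We write $\Theta(X)$ for the space of triples of pairwise distinct points of a space $X$.

The following facts can be found in [6, 7, 13, 25].

**Proposition 1.2.** *Let $\Gamma$ be a hyperbolic group.*

1. *A quasi-geodesic ray lies at bounded Hausdorff distance from any geodesic ray with the same endpoints. The bound depends only on $\Gamma$ and the quasi-geodesic constants. The same holds in the hyperbolic plane.*
2. *A quasi-convex subgroup $\Delta$ is hyperbolic and quasi-isometrically embedded, and $\partial\Delta$ embeds in $\partial\Gamma$. The intersection of two quasi-convex subgroups is quasi-convex.*
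3. *If $h$ has infinite order, then $(h^k)_{k\geqslant0}$ is a quasi-geodesic ray. We denote its endpoint by $h^+$.*
4. *A non-elementary subgroup $H$ contains $F_2$. Its limit set $\Lambda H$ is perfect, and is the closure of the set of points $h^+$ with $h\in H$ of infinite order.*
5. *If $\Gamma$ is non-elementary, then it acts properly discontinuously and cocompactly on $\Theta(\partial\Gamma)$.*

**Theorem 1.3** (Bowditch [5]). *Let $H$ act by homeomorphisms on a non-empty perfect compact metrisable space $X$. If the action on $\Theta(X)$ is properly discontinuous and cocompact, then $H$ is hyperbolic, and in particular finitely generated.*

We call $\Gamma\leqslant\mathrm{SL}_2(\mathbb R)$ *convex cocompact* if it is finitely generated and discrete, and has no parabolic element. Its orbit maps to the hyperbolic plane $\mathbb H^2$ are then quasi-isometric embeddings [4, 7]. So $\Gamma$ is hyperbolic, and $\partial\Gamma$ embeds in $\partial\mathbb H^2$, which we view as the space of lines in $\mathbb R^2$. Finitely generated subgroups of $\Gamma$ are again convex cocompact, so $\Gamma$ is locally quasi-convex. Non-elementary subgroups of $\Gamma$ are Zariski dense in $\mathrm{SL}_2$, since proper algebraic subgroups are virtually solvable.

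## 2. Double cosets and intersections

In this section we express intersections as stabilisers, one central layer at a time.

**Proposition 2.1.** *Let $N$ and $Z$ be normal subgroups of $G$, with $Z$ contained in the centre of $N$, and let $\pi\colon G\to G/N$ be the projection. Let $B,C\leqslant G$ and put $\Delta=\pi(BZ\cap CZ)$. Then there are a $\Delta$-invariant subgroup $Y\leqslant Z$ and an affine action of $\Delta$ on $Z/Y$ such that:*

1. *the linear part is induced by conjugation;*
2. *the stabiliser of $0$ is $\pi(B\cap C)$.*

*Proof.* The group $E=\{(b,c)\in B\times C\mid bZ=cZ\}$ acts on $Z$ by
$$(b,c)\cdot z=bzc^{-1}=(bzb^{-1})(bc^{-1}).$$
This action is affine, and its linear part is conjugation by $b$.

The homomorphism $(b,c)\mapsto\pi(b)$ maps $E$ onto $\Delta$. Its kernel $E_0$ acts by translations, because $N$ centralises $Z$. Let $Y$ be the group of these translation vectors. Since $E_0$ is normal in $E$, the subgroup $Y$ is invariant under the linear part.

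Now $Z/Y$ is the set of $E_0$-orbits, so $\Delta=E/E_0$ acts affinely on it. An element of $\Delta$ fixes the orbit of the identity exactly when one of its preimages $(b,c)$ fixes the identity. This means that $b=c$. ∎

**Remark 2.2.** If $Z=N$, then $Z/Y=(B\cap N)\backslash N/(C\cap N)$. For $G=\mathbb Z^n\rtimes F_r$, the underlying graph of the product in [10, §3] covers the pullback of the Stallings graphs of $\pi(B)$ and $\pi(C)$. The action above is the monodromy of this covering at the base vertex.

Finite quotients of the kernel already rule out a uniform bound.

**Proposition 2.3.** *Suppose that $N\trianglelefteq G$ is infinite, finitely generated and nilpotent, and that $G/N$ contains $F_2$. Then $G$ does not have the uniform f.g.i.p.*

*Proof.* The abelianisation of $N$ is infinite. We factor out the preimage of its torsion subgroup, which is allowed by Fact 1.1(1), and so assume that $N\cong\mathbb Z^n$ with $n\geqslant1$. Then $G$ contains $N\rtimes F$ with $F\cong F_2$.

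If $F$ acts on $N$ through a finite group, then Fact 1.1(3) applies. Otherwise some $a\in N$ has an infinite $F$-orbit. Put
$$B_m=mN\rtimes F,\qquad C=a^{-1}Fa.$$
These groups have ranks at most $n+2$ and $2$. For $f\in F$, the element $a^{-1}fa$ lies in $B_m$ exactly when $f$ fixes the class of $a$ in $N/mN$. Hence $[C:B_m\cap C]$ is the size of the orbit of that class. This index is finite and tends to infinity with $m$, and so does the rank of $B_m\cap C$. ∎

## 3. Gauges and a general criterion for the f.g.i.p.

We now introduce our substitute for the $2$-finite coset interaction property. We first use it to control stabilisers, and then deduce the criterion.

### 3.1. Gauges and affine actions

**Definition 3.1.** Let $\Gamma$ be a hyperbolic group, and let $\rho$ be a linear action of $\Gamma$ on a finite-dimensional real normed space $V$. A *gauge* is a family $(p_\xi)_{\xi\in\partial\Gamma}$ of seminorms on $V$ with the following properties.

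- **(G1)** The map $(\xi,v)\mapsto p_\xi(v)$ is continuous.
- **(G2)** There are $\kappa,\varepsilon>0$ such that
$$p_\xi(\rho(g)v)\leqslant\kappa e^{-\varepsilon|g|}\|v\|$$
for all $v\in V$, whenever $g$ lies on a geodesic ray from $1$ to $\xi$.
- **(G3)** For pairwise distinct $\xi_1,\xi_2,\xi_3$, the seminorm $p_{\xi_1}+p_{\xi_2}+p_{\xi_3}$ is a norm.

Conditions (G2) and (G3) are modelled on the Anosov and hyperconvexity properties of Labourie [17]. We shall not need any result from that theory.

**Lemma 3.2.** *Suppose that $\rho$ admits a gauge. Let $\Delta\leqslant\Gamma$ be quasi-convex, with any finite generating set, and let $W\subseteq V$ be a $\Delta$-invariant subspace. Then the action of $\Delta$ on $W$ admits a gauge.*

*Proof.* Restrict the seminorms $p_\xi$, for $\xi\in\partial\Delta$, to $W$. Only (G2) needs checking.

By Proposition 1.2(1) and (2), there is a constant $L$ with the following property. If $g$ lies on a geodesic ray of $\Delta$ from $1$ to $\xi$, then $g=g'f$, where $g'$ lies on a geodesic ray of $\Gamma$ from $1$ to $\xi$, and
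$$|f|_\Gamma\leqslant L,\qquad |g'|_\Gamma\geqslant|g|_\Delta/L-L.$$
Apply (G2) to $g'$ and the vector $\rho(f)v$. ∎

The next estimate is the familiar geometric series argument from hyperbolic dynamics. What matters is that the bound does not depend on $v$.

**Lemma 3.3.** *Let a hyperbolic group $\Delta$ act affinely on $V$, and let $(p_\xi)$ be a gauge for the linear part. There is a constant $R$ such that, whenever $v\in V$ has a non-elementary stabiliser $H$, we have*
$$p_\xi(v)\leqslant R\qquad\text{for all }\xi\in\Lambda H.$$

*Proof.* Write $g\cdot v=\rho(g)v+\tau(g)$. Let $\tau_0$ be the maximum of $\|\tau(s)\|$ over the generators $s$, and put
$$R=\frac{\kappa\tau_0}{1-e^{-\varepsilon}}.$$
By (G1) and Proposition 1.2(4), we may assume that $\xi=h^+$ with $h\in H$ of infinite order.

Let $g_i=s_1\cdots s_i$ be a geodesic ray from $1$ to $\xi$. By Proposition 1.2(1) and (3), we can write $g_i=h^{k_i}f_i$, with the $f_i$ in a finite set. Therefore the vectors
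$$v_i=g_i^{-1}\cdot v=f_i^{-1}\cdot v$$
form a bounded sequence. Using (1), we get
$$v=g_i\cdot v_i=\rho(g_i)v_i+\sum_{j=0}^{i-1}\rho(g_j)\tau(s_{j+1}).$$
Every $g_j$ lies on the ray, so (G2) gives
$$p_\xi(v)\leqslant\kappa e^{-\varepsilon i}\|v_i\|+R.$$
Now let $i$ tend to infinity. ∎

**Proposition 3.4.** *Let a hyperbolic group $\Delta$ act affinely on $V$, with a linear part which admits a gauge. Suppose that the orbit of $v\in V$ has only finitely many points in each bounded set. Then the stabiliser $H$ of $v$ is finitely generated.*

*Proof.* We may assume that $V\neq0$ and that $H$ is non-elementary. By Proposition 1.2(5), there is a compact set $\Omega\subseteq\Theta(\partial\Delta)$ whose translates cover $\Theta(\partial\Delta)$. By (G1), (G3) and compactness, there is $c>0$ such that
$$p_{\xi_1}(u)+p_{\xi_2}(u)+p_{\xi_3}(u)\geqslant c\|u\|\tag{2}$$
for all $(\xi_1,\xi_2,\xi_3)\in\Omega$ and all $u\in V$.

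Let $\theta\in\Theta(\Lambda H)$, and choose $g\in\Delta$ with $g^{-1}\theta\in\Omega$. The stabiliser of $g^{-1}\cdot v$ is $g^{-1}Hg$, and its limit set contains the three entries of $g^{-1}\theta$. Lemma 3.3 and (2) therefore give
$$\|g^{-1}\cdot v\|\leqslant 3R/c.$$
Only finitely many points of the orbit satisfy this bound. Since $g^{-1}\cdot v$ determines the coset $Hg$, the element $g$ lies in a finite union $Hg_1\cup\dots\cup Hg_k$ which does not depend on $\theta$.

It follows that the $H$-translates of the compact set
$$(g_1\Omega\cup\dots\cup g_k\Omega)\cap\Theta(\Lambda H)$$
cover $\Theta(\Lambda H)$. The action of $H$ on $\Theta(\Lambda H)$ is properly discontinuous by Proposition 1.2(5), and $\Lambda H$ is perfect. We conclude by Theorem 1.3. ∎

**Remark 3.5.** When $\Delta$ is free, Theorem 1.3 is not needed. Use a free basis, and take for $\Omega$ the set of triples of ends which begin with three different letters. The proof then shows that the core of the Schreier graph of $H$ has finitely many vertices of degree at least three. This is the conclusion drawn in [10, §5.1] from the $2$-finite coset interaction property, obtained here for the core alone.

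### 3.2. The criterion

**Theorem 3.6.** *Let $1\to N\to G\xrightarrow{\pi}\Gamma\to1$ be exact, with $N$ finitely generated nilpotent and $\Gamma$ locally quasi-convex hyperbolic. Suppose that each $V_i$ admits a gauge, and is completely reducible under every non-elementary finitely generated subgroup of $\Gamma$. Then $G$ has the f.g.i.p.*

*Proof.* We use induction on the nilpotency class $\ell$ of $N$. If $N$ is trivial, the result follows from Proposition 1.2(2). Otherwise let $Z=\gamma_\ell N$, so that $G/Z$ has the f.g.i.p. by induction.

Let $B,C\leqslant G$ be finitely generated. Since $B\cap C\cap N$ is finitely generated, it suffices to show that $\pi(B\cap C)$ is.

The group $(BZ\cap CZ)/Z$ is finitely generated, by the f.g.i.p. of $G/Z$. Hence $\Delta=\pi(BZ\cap CZ)$ is finitely generated, and so quasi-convex. If $\Delta$ is elementary, then its subgroup $\pi(B\cap C)$ is finitely generated. So assume that $\Delta$ is non-elementary.

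Consider the affine action of $\Delta$ on $Z/Y$ given by Proposition 2.1. It induces an affine action on $W=(Z/Y)\otimes\mathbb R$. As a linear representation of $\Delta$, the space $W$ is a quotient of $V_\ell$. By complete reducibility, it is isomorphic to an invariant subspace of $V_\ell$. It therefore admits a gauge, by Lemma 3.2.

The natural map $Z/Y\to W$ is equivariant, its kernel is finite, and its image is a lattice. In particular, the orbit of $0\in W$ lies in a lattice. By Proposition 3.4, the stabiliser $H$ of $0\in W$ is finitely generated.

Finally, $H$ permutes the finite kernel of $Z/Y\to W$. So the stabiliser of $0\in Z/Y$, which is $\pi(B\cap C)$, has finite index in $H$. ∎

## 4. The f.g.i.p. for extensions of Fuchsian groups

### 4.1. A characterisation

Our aim here is the following theorem.

**Theorem 4.1.** *Let $1\to N\to G\to\Gamma\to1$ be exact, with $N$ infinite, finitely generated and nilpotent, and with $\Gamma\leqslant\mathrm{SL}_2(\mathbb R)$ non-elementary and convex cocompact. Suppose that the action on $V_1$ extends to a continuous representation of $\mathrm{SL}_2(\mathbb R)$. Then $G$ has the f.g.i.p. if and only if $\Gamma$ fixes no non-zero vector in any $V_i$. It never has the uniform f.g.i.p.*

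The main step is to construct gauges. Recall that every continuous finite-dimensional real representation of $\mathrm{SL}_2(\mathbb R)$ is a direct sum of symmetric powers $\mathrm{Sym}^d(\mathbb R^2)$. We regard $\mathrm{Sym}^d(\mathbb R^2)$ as the space of homogeneous polynomials of degree $d$ in the basis vectors $e_1,e_2$.

**Lemma 4.2.** *Let $V$ be a continuous finite-dimensional representation of $\mathrm{SL}_2(\mathbb R)$ with no non-zero fixed vector. Its restriction to any convex cocompact subgroup $\Gamma$ admits a gauge.*

*Proof.* Give $V$ an $\mathrm{SO}(2)$-invariant norm, and let $a_t=\mathrm{diag}(e^t,e^{-t})$. The space $V$ is a sum of weight spaces, on which $a_t$ acts by $e^{jt}$ with $j\in\mathbb Z$. Let $P$ be the projection onto the sum of those with $j<0$, along the others. There is a constant $\kappa_0$ such that
$$\|Pa_tu\|\leqslant\kappa_0e^{-t}\|u\|\qquad(t\geqslant0,\ u\in V).\tag{3}$$
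For $\xi\in\partial\Gamma$, choose $k_\xi\in\mathrm{SO}(2)$ such that $k_\xi e_1$ spans the line $\xi$, and set
$$p_\xi(v)=\|Pk_\xi^{-1}v\|.$$
The rotation $k_\xi$ is unique up to sign, and the sign does not affect $p_\xi$. Locally, $k_\xi$ can be chosen continuously. This gives (G1).

Let $g$ lie on a geodesic ray of $\Gamma$ from $1$ to $\xi$. Let $o\in\mathbb H^2$ be the point fixed by $\mathrm{SO}(2)$. The orbit map is a quasi-isometric embedding, so $g\cdot o$ is uniformly close to the geodesic ray $\{k_\xi a_t\cdot o\mid t\geqslant0\}$. Hence
$$g=k_\xi a_tf,\qquad t\geqslant\max\{0,\ |g|/L-L\},$$
where $L$ is a constant and $f$ lies in a fixed compact subset of $\mathrm{SL}_2(\mathbb R)$. Since $p_\xi(gv)=\|Pa_tfv\|$, condition (G2) follows from (3).

It suffices to check (G3) on a summand $\mathrm{Sym}^d(\mathbb R^2)$, where $d\geqslant1$ by assumption. The monomial $e_1^je_2^{d-j}$ has weight $2j-d$. So the kernel of $p_\xi$ consists of the polynomials divisible by $(k_\xi e_1)^{\lceil d/2\rceil}$. A polynomial in the kernels for three distinct points is divisible by a polynomial of degree $3\lceil d/2\rceil>d$. It is therefore zero. ∎

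*Proof of Theorem 4.1.* Iterated commutators give an equivariant surjection $V_1^{\otimes i}\to V_i$. Its kernel is $\Gamma$-invariant, and hence $\mathrm{SL}_2(\mathbb R)$-invariant by Zariski density. So the action on each $V_i$ extends to $\mathrm{SL}_2(\mathbb R)$. By Zariski density again, each $V_i$ is completely reducible under every non-elementary subgroup of $\Gamma$.

If $\Gamma$ fixes no non-zero vector in any $V_i$, then $G$ has the f.g.i.p. by Lemma 4.2 and Theorem 3.6.

Suppose instead that $\Gamma$ fixes a non-zero vector of $V_i$. The fixed subspace is defined by rational equations. Hence some element of infinite order in $\gamma_iN/\gamma_{i+1}N$ is fixed modulo torsion, and a non-zero multiple of it is fixed. That multiple is central in $G/\gamma_{i+1}N$, and this group contains $F_2$. By Fact 1.1(3) and (1), $G$ lacks the f.g.i.p.

The last assertion is Proposition 2.3. ∎

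### 4.2. Applications

We can now answer the question of Zhang and Zhao.

**Theorem 4.3.** *The group*
$$G=\langle a,b,x,y\mid [a,b]=x^2=1,\ xax=a,\ xbx=b^{-1},\ yay^{-1}=a^5b,\ yby^{-1}=a^9b^2\rangle$$
*embeds in $\mathrm{GL}_3(\mathbb Z)$ and has the f.g.i.p. For $m\geqslant1$, let*
$$B_m=\langle a^mx,\,y\rangle,\qquad C=a^{-1}\langle y,\,xyx\rangle a.$$
*Then $B_m\cap C$ is free, and its rank tends to infinity with $m$.*

*Proof.* The presentation describes $N\rtimes(\mathbb Z/2*\mathbb Z)$, where $N=\langle a,b\rangle\cong\mathbb Z^2$ and the generators act by
$$x=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad y=\begin{pmatrix}5&9\\1&2\end{pmatrix}.$$
The subgroup $\Gamma_0=\langle y,xyx\rangle$ is free of rank two and has index two in $\mathbb Z/2*\mathbb Z$. Its generators have determinant one, and act as the Möbius maps
$$z\mapsto5-\frac1{z+2},\qquad z\mapsto-5-\frac1{z-2}.$$
The first sends the exterior of the unit disc about $-2$ onto the interior of the unit disc about $5$. The second does the same for the centres $2$ and $-5$. The four closed discs are disjoint. By the classical Schottky construction, $\Gamma_0$ embeds in $\mathrm{SL}_2(\mathbb Z)$ and all its non-trivial elements are hyperbolic. In particular, it is convex cocompact.

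The elements of $\mathbb Z/2*\mathbb Z$ outside $\Gamma_0$ have determinant $-1$. So the action on $N$ is faithful, and
$$G\leqslant\mathbb Z^2\rtimes\mathrm{GL}_2(\mathbb Z)\leqslant\mathrm{GL}_3(\mathbb Z).$$
The subgroup $N\rtimes\Gamma_0$ has the f.g.i.p. by Theorem 4.1. Hence so does $G$, by Fact 1.1(2).

The group $B_m$ maps onto $G/N$. It contains $(a^mx)^2=a^{2m}$ and $ya^{2m}y^{-1}=a^{10m}b^{2m}$, which generate a subgroup of finite index in $N$. So $B_m$ has finite index in $G$, and $B_m\cap C$ has finite index in $C\cong F_2$.

On the other hand, $B_m\leqslant mN\rtimes\langle x,y\rangle$. As in the proof of Proposition 2.3, it follows that $[C:B_m\cap C]$ is at least the size of the $\Gamma_0$-orbit of $a$ in $N/mN$. This tends to infinity, because the orbit of $a$ in $N$ is infinite. ∎

**Corollary 4.4.** *For every $d\geqslant5$, there is a closed aspherical $d$-manifold whose fundamental group has the f.g.i.p. but not the uniform f.g.i.p.*

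*Proof.* Let $\mathcal O$ be an order in a quaternion division algebra over $\mathbb Q$ which splits over $\mathbb R$. Its elements of norm one form a cocompact lattice in $\mathrm{SL}_2(\mathbb R)$ [15, Chapter 5]. Let $\Gamma$ be a torsion-free subgroup of finite index. It acts on the following free abelian groups.

- It acts on $\mathcal O\cong\mathbb Z^4$ by left multiplication. Over $\mathbb R$, this is a sum of two copies of $\mathbb R^2$.
- It acts by conjugation on the group $\mathcal O_0\cong\mathbb Z^3$ of elements of trace zero. Over $\mathbb R$, this is $\mathrm{Sym}^2(\mathbb R^2)$.
- It acts on the kernel of the trace form $\mathrm{Sym}^2(\mathcal O_0)\to\mathbb Z$, which has rank five. Over $\mathbb R$, this is $\mathrm{Sym}^4(\mathbb R^2)$.

The integer $n=d-2$ is a sum of terms equal to $3$, $4$ or $5$. Taking direct sums, we obtain a group $\mathbb Z^n\rtimes\Gamma$ to which Theorem 4.1 applies, with no non-zero fixed vector. It acts freely, properly and cocompactly on $\mathbb R^n\times\mathbb H^2$. ∎

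The last application uses a known device for producing isomorphic profinite completions, based on Gaschütz's lemma [24, §2.5]. The lemma says that if $P\to K$ is an epimorphism of profinite groups and $P$ is topologically generated by $r$ elements, then every generating $r$-tuple of $K$ lifts to a generating $r$-tuple of $P$.

**Corollary 4.5.** *There are two finitely presented residually finite groups with isomorphic profinite completions, exactly one of which has the f.g.i.p.*

*Proof.* Let $\Gamma_0\leqslant\mathrm{SL}_2(\mathbb Z)$ be the Schottky group above, and let $K$ be its closure in $\mathrm{SL}_2(\widehat{\mathbb Z})$. By Dickson's classification, every non-abelian composition factor of a subgroup of $\mathrm{SL}_2(\mathbb Z/m)$ is some $\mathrm{PSL}_2(p)$ with $p$ prime. So the alternating group $A_7$ is not a continuous quotient of $K$. Consequently, the kernel $\Gamma_1$ of an epimorphism $\Gamma_0\to A_7$ is still dense in $K$.

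Let $r>2$ be the rank of $\Gamma_1$. Choose an isomorphism $\rho_1\colon F_r\to\Gamma_1$ and an epimorphism $\rho_0\colon F_r\to\Gamma_0$. Both extend to epimorphisms $\widehat F_r\to K$. By Gaschütz's lemma, these differ by a surjective endomorphism of $\widehat F_r$. This is an automorphism, since finitely generated profinite groups are Hopfian.

The groups $G_j=\mathbb Z^2\rtimes_{\rho_j}F_r$ are finitely presented and residually finite, and their completions $\widehat{\mathbb Z}^2\rtimes\widehat F_r$ are therefore isomorphic. The group $G_1$ has the f.g.i.p. by Theorem 4.1. The group $G_0$ does not, by Fact 1.1(3), because $\ker\rho_0$ contains $F_2$. ∎

## 5. The f.g.i.p. for graphs of free abelian groups of rank two

We finish with a complete description in rank two. A graph of groups is *reduced* if every edge with a surjective edge map is a loop. Any finite graph of groups can be made reduced by collapsing edges. The *indices* of an edge are those of its group in the two adjacent vertex groups.

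**Theorem 5.1.** *Let $\mathbb A$ be a finite, connected, reduced graph of groups with all vertex and edge groups isomorphic to $\mathbb Z^2$. Its fundamental group $G$ has the f.g.i.p. if and only if one of the following holds.*

1. *$\mathbb A$ is a single vertex, a single non-loop edge with indices $(2,2)$, or a single loop with indices $(1,1)$.*
2. *$\mathbb A$ is a single loop defining the ascending HNN extension along a matrix $M$, where $|\det M|\geqslant2$ and no positive power of $M$ has a rational eigenvalue.*
3. *$\mathbb A$ is a rose with $r\geqslant2$ loops of indices $(1,1)$, so that $G=\mathbb Z^2\rtimes_\rho F_r$, and $\rho(g)$ has no eigenvalue of modulus one for any $g\ne1$.*

*The uniform f.g.i.p. holds in cases (1) and (2), and fails in case (3).*

We treat the two substantial cases first. The first concerns metabelian groups, whose f.g.i.p. was studied by Kirkinskiĭ [16], and is included for completeness. Its negative part follows the example in [10, §5.2].

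**Proposition 5.2.** *Let $G$ be the ascending HNN extension of $\mathbb Z^2$ along a matrix $M$ with $|\det M|\geqslant2$. Then $G$ has the f.g.i.p. if and only if no positive power of $M$ has a rational eigenvalue.*

*Proof.* We have $G=A\rtimes\langle t\rangle$, where $A=\bigcup_{k\geqslant0}M^{-k}\mathbb Z^2\leqslant\mathbb Q^2$ and $t$ acts by $M$.

Suppose that $M^k$ has a rational eigenvalue. Then $s=t^{2k}$ acts with positive integer eigenvalues $\lambda\geqslant\nu$, and $\lambda>1$. Choose a $\lambda$-eigenvector $a\in\mathbb Z^2$ and a vector $b\in\mathbb Z^2$ outside $\mathbb Qa$. The subgroups $B=\langle a,s\rangle$ and $C=\langle a,bs\rangle$ both meet $A$ in $\mathbb Z[1/\lambda]a$. For $j>0$ we have $(bs)^j=b_js^j$, where
$$b_j\equiv(1+\nu+\dots+\nu^{j-1})\,b\not\equiv0\pmod{\mathbb Qa}.$$
Hence $B\cap C=\mathbb Z[1/\lambda]a$, which is not finitely generated.

Suppose now that no positive power of $M$ has a rational eigenvalue. Let $B\leqslant G$ be non-abelian. Then $B\cap A$ is non-trivial and invariant under $M^{\pm k}$ for some $k>0$. It cannot lie in a line, so it contains $m\mathbb Z^2$ for some $m\geqslant1$, and therefore contains $mA$. Since $A/mA$ is finite, $B$ has finite index in $G$. Thus every finitely generated subgroup of $G$ is abelian or has finite index, and the f.g.i.p. follows. ∎

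The negative part of the next statement extends the result of Ye and Zhang [27] from $\mathrm{SL}_2(\mathbb Z)$ to its non-abelian free subgroups containing a parabolic element, whatever their index.

**Proposition 5.3.** *For $r\geqslant2$, the group $G=\mathbb Z^2\rtimes_\rho F_r$ has the f.g.i.p. if and only if $\rho(g)$ has no eigenvalue of modulus one for any $g\neq1$.*

*Proof.* If the condition holds, then $\rho$ is injective and $\rho(F_r)\cap\mathrm{SL}_2(\mathbb Z)$ is convex cocompact. So $G$ has the f.g.i.p., by Theorem 4.1 and Fact 1.1(2).

Suppose that the condition fails. If $\rho$ is not injective, then its kernel contains $F_2$ and Fact 1.1(3) applies. So we identify $F_r$ with a subgroup of $\mathrm{GL}_2(\mathbb Z)$. Some $g\neq1$ has both eigenvalues of modulus one. They are roots of unity, so a power of $g$ is a non-trivial unipotent matrix.

The stabiliser of a rational line in $\mathrm{GL}_2(\mathbb Z)$ is virtually cyclic. Conjugating in $F_r$, we therefore find unipotent elements $g_1,g_2,g_3$ with distinct fixed lines. After passing to powers, they freely generate a subgroup $B$.

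Choose rational coordinates $(X,Y)$ in which $g_2(X,Y)=(X+2Y,Y)$. Adding a multiple of $Y$ to $X$ does not change this formula. We may therefore assume that $g_1$ and $g_3$ fix, respectively, the vectors
$$v_1=(\alpha,1),\qquad v_3=(\alpha,-1)$$
for some $\alpha\in\mathbb Q$. Define an affine action of $B$ by letting $g_i$ act as $h_i$, where
$$h_1(z)=g_1z+v_1,\qquad h_2(X,Y)=(X+2Y+1,\,Y+1),\qquad h_3(z)=g_3z.$$
For all integers $k$ and $l$, we have
$$h_1^k(0)=kv_1,\qquad h_2^l(X,Y)=(X+2lY+l^2,\,Y+l).$$
Consequently,
$$h_2^{-2k}h_1^k(0)=(k\alpha,-k)=kv_3.$$
So the orbit of $0$ contains infinitely many points fixed by $h_3$. Its Schreier graph is connected and has infinitely many loop edges. The fundamental group of this graph is the stabiliser of $0$, which is thus not finitely generated.

Multiplying the three translation parts by a common denominator does not change this stabiliser, and turns the $h_i$ into elements of $G$. The stabiliser is then $B\cap\langle h_1,h_2,h_3\rangle$. Hence $G$ lacks the f.g.i.p. ∎

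*Proof of Theorem 5.1.* The groups in (1) are polycyclic, so they have the f.g.i.p. Those in (2) and (3) have it by Propositions 5.2 and 5.3. In cases (1) and (2), $G$ has a normal subgroup contained in $\mathbb Q^2$ whose quotient is cyclic or infinite dihedral. So all its finitely generated subgroups have rank at most four, and the f.g.i.p. is uniform. In case (3) it is not, by Proposition 2.3.

Conversely, suppose that $G$ has the f.g.i.p. Since $\mathbb A$ is reduced, $G$ acts minimally on its Bass–Serre tree $T$. Recall [23] that an action on a tree without inversions is of exactly one of the following types.

- (a) It fixes a vertex.
- (b) It fixes no vertex and preserves a unique line.
- (c) It fixes no vertex, preserves no line, and fixes a unique end.
- (d) Some subgroup isomorphic to $F_2$ acts freely.

If $G$ has type (a), then $T$ is a point. If it has type (b), then $T$ is a line, so the indices at each vertex of $\mathbb A$ add up to two. In both situations, reducedness puts us in case (1).

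If $G$ has type (c), orient $T$ towards the fixed end. Each vertex has exactly one outgoing edge, and this edge has the same stabiliser as the vertex. By reducedness, $\mathbb A$ is a single loop with one index equal to $1$. The other index is larger, since $T$ is not a line. By Proposition 5.2, we are in case (2).

Finally, suppose that $G$ has type (d). The vertex stabilisers are abelian and pairwise commensurable. Hence the elements which centralise a subgroup of finite index in a vertex stabiliser form a normal subgroup $K$, and $K$ contains every vertex stabiliser. It cannot have type (b) or (c), since $G$ would then preserve a line or fix an end. It cannot have type (d), by Fact 1.1(3). So $K$ fixes a vertex.

The fixed subtree of $K$ is $G$-invariant, so it is all of $T$. Thus every vertex and edge stabiliser equals $K$, and $\mathbb A$ is a rose with all indices equal to $1$. It has at least two loops, because $G$ has type (d). By Proposition 5.3, we are in case (3). ∎

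**Corollary 5.4.** *Given a finite connected graph of $\mathbb Z^2$ groups with $\mathbb Z^2$ edge groups, specified by integer matrices, one can decide whether its fundamental group has the f.g.i.p., and whether it has the uniform f.g.i.p.*

*Proof.* Reduce the graph of groups and check the conditions of Theorem 5.1. In case (2) it is enough to test $M^{12}$. Indeed, if the eigenvalues of $M$ are irrational and have a rational power, then their ratio is a root of unity in a quadratic field, and so has order dividing $12$.

In case (3), let $\Sigma$ be the free group generated by
$$u=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad v=\begin{pmatrix}1&0\\2&1\end{pmatrix}.$$
It has finite index in $\mathrm{GL}_2(\mathbb Z)$, so it suffices to test the condition on $F'=\rho^{-1}(\Sigma)$. Compute a basis of $F'$ and the Stallings graph of $\rho(F')\leqslant\Sigma$. The restriction of $\rho$ to $F'$ is injective exactly when $F'$ and $\rho(F')$ have the same rank. The parabolic elements of $\Sigma$ are the conjugates of the non-trivial powers of $u$, $v$ and $uv^{-1}$. So it remains to check whether such a power labels a closed path in a finite graph. ∎

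**Remark 5.5.** For $n\geqslant3$ and arbitrary monodromy, Theorem 3.6 gives only a sufficient condition for $\mathbb Z^n\rtimes F_r$ to have the f.g.i.p. We do not know a characterisation. Nor do we know whether Corollary 4.4 holds for $d=4$.
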